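\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand{\CMap}{\Map_{\mathrm{SC}}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\aM}{\mathcal{M}}
\newcommand{\aK}{\mathcal{K}}
\newcommand{\aH}{\mathcal{H}}
\newcommand{\aX}{\mathcal{X}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\SL}{\mathsf{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{Convergence of Contiguity Complexes at a Finite Stage}
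\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg and Mandell proved that contiguity complexes recover the
homotopy type of a mapping space in the limit of infinite subdivision.
We determine when a single finite stage suffices in a range of degrees.
Fix a finite target and consider all domains of dimension at most $n$.
If, after some fixed number of barycentric subdivisions, the contiguity
complexes have the correct components, then after $j$ subdivisions the
comparison with the mapping space is $2^{j-c}$-connected, with $c$
independent of the domain.  The order $2^{j}$ is optimal for every
non-contractible target.  A finite homotopy type has a finite simplicial
model with this property if and only if its first $n$ homotopy groups
are finite.
\end{abstract}

\maketitle

\section{Introduction}

A computation in topological data analysis sees only finitely many
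simplices.  To make mapping spaces accessible to such computations,
Blumberg and Mandell~\cite{BM} introduced the \emph{contiguity complex}
$\CMap(X,Y)$ of two simplicial complexes.  Its vertices are the
simplicial maps $X\to Y$, and $f_{0},\dotsc,f_{k}$ span a simplex when
$f_{0}(\sigma)\cup\dotsb\cup f_{k}(\sigma)$ is a simplex of $Y$ for every
simplex $\sigma$ of $X$.  Its components are the classical contiguity
classes.  There is a comparison map
\[
\Gamma\colon |\CMap(X,Y)|\to\Map(|X|,|Y|),\qquad
\textstyle\sum t_{i}f_{i}\mapsto\sum t_{i}|f_{i}|.
\]
Their main theorem \cite[Theorem~1.2]{BM} says that if $X$ is finite and
$X_{j}$ are successive subdivisions with mesh tending to zero, then the
union of the complexes $\CMap(X_{j},Y)$ has the homotopy type of
$\Map(|X|,|Y|)$.

That theorem concerns only the union.  Every spurious class eventually
dies, but new ones can appear at every stage, so that no individual
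complex has even the right number of components.  This can happen for a
contractible target (Example~\ref{exfrozen}).  In this paper we ask when
the individual complexes converge, and how fast.  We write $\Sd^{j}$ for
the $j$-th iterated barycentric subdivision.  The obvious necessary
condition is the following.

\begin{defn}\label{defflex}
A finite connected simplicial complex $Y$ is \emph{$n$-flexible} if there
is a $j$ such that, for every finite simplicial complex $X$ of dimension
at most $n$, realization is a bijection from contiguity classes of
simplicial maps $\Sd^{j}X\to Y$ to homotopy classes of maps $|X|\to|Y|$.
\end{defn}

Our main theorem says that this condition on components at one stage
forces convergence in all degrees, at an exponential rate.  Recall that a
$q$-connected map is an isomorphism on homotopy and homology groups in
degrees less than $q$ and a surjection in degree $q$.

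\begin{thm}\label{thmmain}
Let $Y$ be a finite connected simplicial complex and let $n\geq 1$.  Then
$Y$ is $n$-flexible if and only if there is a constant $c=c(Y,n)$ such
that
\[
\Gamma\colon|\CMap(\Sd^{j}X,Y)|\to\Map(|X|,|Y|)
\]
is $2^{j-c}$-connected for every $j\geq c$ and every finite complex $X$
of dimension at most $n$.  In this case the same estimate holds for the
spaces of maps extending any given simplicial map $\Sd^{j}A\to Y$, for
any subcomplex $A$ of $X$.
\end{thm}

Thus $\log_{2}q+O(1)$ subdivisions compute the mapping space exactly
through degree $q$.  For example, $\partial\Delta^{m+1}$ is $n$-flexible
for $m>n$, so the theorem gives explicit finite models for spaces of maps
into spheres.  Flexibility depends on the triangulation, and our second
theorem identifies the homotopy types for which it can be arranged.

\begin{thm}\label{thmmodel}
A finite connected complex $Y$ is homotopy equivalent to an $n$-flexible
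finite simplicial complex if and only if $\pi_{1}(Y),\dotsc,\pi_{n}(Y)$
are finite.
\end{thm}

The rate cannot be improved for any target other than a contractible one.

\begin{thm}\label{thmsharp}
Let $Y$ be $1$-flexible and not contractible.  The comparison map for
based maps $\Sd^{j}\partial\Delta^{2}\to Y$ is not
$(3\cdot 2^{j}\dim Y)$-connected.
\end{thm}

Nor can barycentric subdivisions be replaced by arbitrary subdivisions of
small mesh (Example~\ref{exmesh}).  We do not obtain a useful numerical
value for $c$.  We also do not know whether Theorem~\ref{thmmain} remains
true if $j$ is allowed to depend on $X$ in Definition~\ref{defflex}; for
Theorem~\ref{thmmodel} this makes no difference.

Earlier results on combinatorial loop and mapping spaces, such as those
of Grandis~\cite{Grandis}, Dochtermann~\cite{DochGroups}, and Lupton and
Scott~\cite{LS}, pass to a limit as \cite{BM} does.  On the metric side,
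Gromov~\cite{Gromov} showed that the degree $q$ homology of the loop
space of a closed simply connected manifold is carried by loops of length
$O(q)$.  Ferry and Weinberger~\cite{FW} obtained Lipschitz null-homotopies
with constants uniform in the domain when the low homotopy groups of the
target are finite.  Block, Manin, and Weinberger~\cite{BMW} bound the
persistence of spurious classes in spaces of Lipschitz maps under
rational hypotheses; outside the case of loops they leave open the
dependence on the degree.  These results allow the scale to change before
a spurious class is killed, whereas Theorem~\ref{thmmain} excludes such
classes altogether.  In form it is closer to Segal's theorem on rational
functions~\cite{Segal}.  The nearest precedent for the passage from
components to all degrees is the theorem of Brightwell and
Winkler~\cite{BW}, in the form given by Dochtermann~\cite{DochHom}: if the
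homomorphism complexes into a fixed graph are connected for all domains,
then they are all contractible.  No subdivision occurs there, and the
target is forced to be dismantlable.

The rate comes from cutting the domain in half, which shows that each
subdivision doubles the connectivity (Lemma~\ref{lemdouble}).  The join
estimate in that argument is of the kind used by Goodwillie and
Weiss~\cite{GW}.  The doubling can begin only from a $2$-connected
comparison with arbitrary boundary values, and Sections~\ref{secone}
and~\ref{sectwo} derive one from flexibility.  Section~\ref{secmodel}
proves Theorem~\ref{thmmodel}, using a variant of the random ample
complexes of Even-Zohar, Farber, and Mead~\cite{EFM} and a recoloring
schedule like the one for degenerate graphs in~\cite{DFFV}.
Section~\ref{secex} contains Theorem~\ref{thmsharp} and the examples.

\section{Review of Linear Maps and Strong Retracts}

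This section fixes conventions and collects some elementary tools.  From
now on all simplicial complexes are finite, and we use the same letter
for a complex and its realization.  The target $Y$ is connected and we
omit it from the notation, writing $\Map(X)$ for $\Map(X,Y)$.  A map is
\emph{$q$-connected} if all its homotopy fibers are $(q-1)$-connected.
This property is preserved by pullback along fibrations.  We use two
further standard facts.

\emph{Gluing} \cite[\S6.7]{tD}.  Let $f\colon U'\to U$ be a map and let
$\{U'_{a}\}$, $\{U_{a}\}$ be finite open covers with
$f(U'_{a})\subset U_{a}$.  If $f$ is $q$-connected between each pair of
corresponding intersections, then $f$ is $q$-connected.

\emph{Fibers of homotopy pushouts} \cite{Mather}.  The homotopy fiber of a
map out of a double mapping cylinder is the double mapping cylinder of
the homotopy fibers.  In particular, if $F\to T$ and $F'\to T'$ are
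$q$-connected, then the map to $T\times T'$ from the double mapping
cylinder of $F\times T'\leftarrow F\times F'\to T\times F'$ has joins as
homotopy fibers and is $(2q+1)$-connected.

Regard $Y$ as a subset of the vector space spanned by its vertices, with
the sup norm, and let $\supp y$ be the simplex whose interior contains
$y$.

\begin{defn}
A map $X\to Y$ is \emph{linear} if it is affine on each simplex.  Let
$\Lin(X)\subset\Map(X)$ be the space of linear maps.  For a subcomplex
$A$ and $\lambda\in\Lin(A)$, let $\Lin(X;\lambda)\subset\Map(X;\lambda)$
be the subspaces of maps extending $\lambda$.  Two linear maps are
\emph{contiguous} if the segment between them consists of maps into $Y$.
\end{defn}

Values $\mu(v)$ at the vertices define a linear map exactly when
$\bigcup_{v\in\sigma}\supp\mu(v)$ is a simplex for every simplex $\sigma$.
So $\Lin(X;\lambda)$ is a subcomplex of a product of copies of $Y$, one
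for each vertex outside $A$; it is the simplicial analogue of a graph
homomorphism complex.  An open cell $e$ is specified by the supports
$e(v)$.  Its open star
\[
O_{e}=\{\mu\mid\supp\mu(v)\supset e(v)\text{ for all }v\}
\]
is star-shaped about each point of $e$, and a non-empty intersection of
open stars is an open star.  Every path in $\Lin(X;\lambda)$ is homotopic
rel endpoints to a concatenation of segments, each changing the value at
one vertex.  A linear map remains linear on any subdivision.

\begin{prop}\label{propgamma}
For a simplicial map $f\colon A\to Y$, the map $\Gamma$ is a homotopy
equivalence from the subcomplex of $\CMap(X,Y)$ spanned by the extensions
of $f$ to $\Lin(X;f)$.
\end{prop}

\begin{proof}
The two complexes have the same vertices, and $\Gamma$ sends the open
star of a vertex into its open star.  In either complex, the open stars
of $f_{0},\dotsc,f_{k}$ meet exactly when these maps span a simplex of
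$\CMap(X,Y)$, and the intersection is then contractible.  Now apply
gluing.
\end{proof}

The next lemma is a form of simplicial approximation.  It holds for any
finite target, connected or not.

\begin{lem}\label{lemlinearize}
There is an $\epsilon>0$, depending only on $Y$, with the following
property.  Let $A$ be a full subcomplex of $X$, and consider the maps
$\phi\colon X\to Y$ that are linear on $A$ and send each simplex to a set
of diameter less than $\epsilon$.  There is a homotopy $\phi_{t}$ rel
$A$, depending continuously on $\phi$, from $\phi$ to a linear map.  If
$\phi$ is linear, so is every $\phi_{t}$.
\end{lem}

\begin{proof}
Define $\rho\colon Y\to Y$ by replacing each coordinate $y_{w}$ with
$\max(y_{w}-\epsilon,0)$ and normalizing.  For small $\epsilon$ this is
defined and close to the identity, and $\supp\rho(y)\subset\supp y'$
whenever $|y-y'|<\epsilon$.  Let $\psi$ be affine on simplices, with
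$\psi(v)=\phi(v)$ at vertices of $A$ and $\psi(v)=\rho\phi(v)$ at the
others.  Given a simplex $\sigma$, let $x$ be the barycenter of
$\sigma\cap A$, or any point of $\sigma$ if this is empty.  Then
$\supp\psi(v)\subset\supp\phi(x)$ for all $v\in\sigma$, so $\psi$ maps
into $Y$.  It is uniformly close to $\phi$.  Compose the segment from
$\phi$ to $\psi$ with a fixed retraction of a neighborhood of $Y$ onto
$Y$.  If $\phi$ is linear, then $\supp\psi(v)\subset\supp\phi(v)$, and the
segment already lies in $\Lin(X)$.
\end{proof}

We call $A$ a \emph{strong retract} of $X$ if the identity of $X$ is
joined to a retraction onto $A$ by a sequence of contiguous simplicial
maps, all equal to the identity on $A$.  This notion and the following
argument are standard; see \cite{BarMin}.

\begin{lem}\label{lemstrong}
\begin{enumerate}
\item If $A$ is a strong retract of $X$, then $\Sd A$ is a strong retract
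of $\Sd X$.
\item If $C$ is a full subcomplex of $Z$, then $\Sd C$ is a strong
retract of the full subcomplex of $\Sd Z$ spanned by the simplices that
meet $C$.
\item For $i\geq 1$, the boundary of $\Sd^{i}\Delta^{k}$ is a strong
retract of the full subcomplex spanned by all vertices other than the
barycenter of $\Delta^{k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\leq h$ be order-preserving maps on a poset of simplices.  Changing
the values of $f$ to those of $h$ one dimension at a time, from the top
down, gives a sequence of contiguous maps of order complexes, constant
wherever $f=h$.  For (i), apply this to
$r(\sigma)\subset r(\sigma)\cup r'(\sigma)\supset r'(\sigma)$, where $r$
and $r'$ are contiguous.  For (ii), apply it to
$\sigma\cap C\subset\sigma$.  Part (iii) is trivial for $i=1$ and follows
by induction from (i) and (ii).
\end{proof}

\begin{lem}\label{lemlast}
Let $Z$ have dimension $n$, and let $\sigma$ be an $n$-simplex of
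$\Sd^{i}Z$ lying in the simplex $\bar\sigma$ of $Z$.  There is a
simplicial approximation $\Sd^{i}Z\to Z$ of the identity under which
$\sigma$ is the only simplex mapping onto $\bar\sigma$.  In particular,
if $Z=\Delta^{n}$, the complement of the interior of $\sigma$ retracts
simplicially onto $\partial\sigma$.
\end{lem}

\begin{proof}
By composition we may assume $i=1$.  Order the vertices of $Z$ so that
the flag $\sigma$ consists of the initial segments of $\bar\sigma$, and
send each simplex of $Z$ to its last vertex.
\end{proof}

\section{Exact Pairs and Doubling}

In this section we introduce the relative form of the comparison and show
that its connectivity doubles under subdivision.

\begin{defn}
A pair $(X,A)$ is \emph{$q$-exact} if the inclusion
$\Lin(X;\lambda)\to\Map(X;\lambda)$ is $q$-connected for every
$\lambda\in\Lin(A)$.  We allow $q=\infty$.
\end{defn}

\begin{notn}
When $(X,A)$ and $\lambda$ are fixed and $A\subset B\subset X$, write
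$\aM_{B}$ for the space of maps in $\Map(X;\lambda)$ that are linear on
$B$.  Thus $\aM_{A}=\Map(X;\lambda)$ and $\aM_{X}=\Lin(X;\lambda)$.
\end{notn}

The restriction $\aM_{B}\to\Lin(B;\lambda)$ is a fibration, being a
pullback of the fibration $\Map(X;\lambda)\to\Map(B;\lambda)$.  Restriction
to a smaller subcomplex need not be a fibration, but we have the
following substitute.

\begin{lem}\label{lemfiber}
Let $A\subset M\subset B$, and let $\mu$ lie in the open cell $e$ of
$\Lin(M;\lambda)$.  The fiber of $\aM_{B}\to\Lin(M;\lambda)$ over $\mu$
includes into the preimage of $O_{e}$ by a weak equivalence.
Consequently, a map over $\Lin(M;\lambda)$ between such spaces, or double
mapping cylinders of such spaces, is $q$-connected if it is $q$-connected
on every fiber.
\end{lem}

\begin{proof}
The preimage of $O_{e}$ in $\Lin(B;\lambda)$ deformation retracts onto
$\Lin(B;\mu)$: move the values at the vertices of $M$ straight to those
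of $\mu$ and leave the others fixed.  No support grows, so the maps stay
linear.  Pulling back along the fibration $\aM_{B}\to\Lin(B;\lambda)$
gives the first statement, and gluing gives the second.
\end{proof}

\begin{lem}\label{lemformal}
\begin{enumerate}
\item If $(B,A)$ is $q$-exact, then $\aM_{B}\to\aM_{A}$ is $q$-connected.
\item If $(X,B)$ and $(B,A)$ are $q$-exact, so is $(X,A)$.
\item If $(B,A\cap B)$ is $q$-exact, so is $(A\cup B,A)$.
\item If $A$ is a strong retract of $X$, then $\Lin(X;\lambda)$ and
$\Map(X;\lambda)$ are contractible, so $(X,A)$ is $\infty$-exact.
\end{enumerate}
\end{lem}

\begin{proof}
The map in (i) is a pullback of $\Lin(B;\lambda)\to\Map(B;\lambda)$ along
a fibration.  For (ii), use (i) and apply Lemma~\ref{lemfiber} to
$\aM_{X}\to\aM_{B}$ over $\Lin(B;\lambda)$.  In (iii) the two pairs give
the same spaces of extensions.  For (iv), join the contiguous self-maps
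of $X$ by segments; precomposition with the resulting path of linear maps
contracts both spaces.
\end{proof}

A \emph{slab} is a complex $Z$ with a partition of its vertices into two
sets.  We write $Z_{0}$ and $Z_{1}$ for the full subcomplexes they span.

\begin{notn}
Let $\PP_{n}(j,q)$ be the statement that $(\Sd^{j}Z,\Sd^{j}C)$ is
$q$-exact for every pair $(Z,C)$ with $\dim Z\leq n$.  Let $\SL_{n}(j,q)$
be the same statement for the pairs $(Z,Z_{0}\sqcup Z_{1})$ given by slabs
of dimension at most $n$.
\end{notn}

Since $\Lin$ and $\Map$ agree on a point, $\PP_{0}(j,\infty)$ always
holds.  Attaching one simplex at a time and using
Lemma~\ref{lemformal}, we see that it suffices to check $\PP_{n}(j,q)$ on
the pairs $(\Delta^{k},\partial\Delta^{k})$ with $k\leq n$.  The complex
$\Sd\Delta^{k}$ is a slab with $Z_{0}$ the boundary and $Z_{1}$ the
barycenter, and $(Z_{0}\sqcup Z_{1},Z_{0})$ is $\infty$-exact after any
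subdivision.  Hence
\begin{equation}\label{eqPS}
\PP_{n}(j,q)\implies\SL_{n}(j,q)\implies\PP_{n}(j+1,q).
\end{equation}

\begin{lem}\label{lemdouble}
Let $q\geq 2$.  If $\SL_{n}(j,q)$ and $\PP_{n-1}(j,2q+1)$ hold, then
$\SL_{n}(j+1,2q)$ holds.
\end{lem}

\begin{proof}
Let $Z$ be a slab of dimension at most $n$.  Let $L$ and $R$ be the full
subcomplexes of $\Sd Z$ spanned by the simplices meeting $Z_{0}$ and
$Z_{1}$ respectively, and let $M=L\cap R$.  Then $\Sd Z=L\cup R$, and
$\dim M\leq n-1$ because no vertex of $Z$ belongs to $M$.  The complex $L$
is a slab with parts $\Sd Z_{0}$ and $M$, and $\Sd Z_{0}$ is a strong
retract of it by Lemma~\ref{lemstrong}.  The same holds for $R$ and
$\Sd Z_{1}$.

Now subdivide $j$ more times, keeping the names $L$, $R$, $M$.  Put
$X=\Sd^{j+1}Z$ and $A=\Sd^{j+1}(Z_{0}\sqcup Z_{1})$, and fix
$\lambda\in\Lin(A)$.  By Lemma~\ref{lemformal}, the inclusions of
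$\aM_{A\cup L}$ and $\aM_{A\cup R}$ in $\aM_{A}$ are weak equivalences, and
$\aM_{A\cup M}\to\aM_{A}$ is $(2q+1)$-connected.

Over a point $\mu\in\Lin(A\cup M;\lambda)$, the fibers of $\aM_{X}$,
$\aM_{A\cup L}$, $\aM_{A\cup R}$, and $\aM_{A\cup M}$ are
\[
F_{L}\times F_{R},\qquad F_{L}\times T_{R},\qquad T_{L}\times F_{R},\qquad
T_{L}\times T_{R},
\]
where $F_{L}\subset T_{L}$ are the linear and continuous extensions of
$\mu$ over $L$, and similarly for $R$.  Both inclusions $F\subset T$ are
$q$-connected by $\SL_{n}(j,q)$.  Let $J$ be the double mapping cylinder
of $\aM_{A\cup L}\leftarrow\aM_{X}\to\aM_{A\cup R}$.  By
Lemma~\ref{lemfiber}, the map $\aM_{X}\to\aM_{A\cup L}$ is $q$-connected
and $J\to\aM_{A\cup M}$ is $(2q+1)$-connected.

Let $G$ be a homotopy fiber of $\aM_{X}\to\aM_{A}$.  The first of these
estimates shows that $G$ is simply connected.  The corresponding homotopy
fiber of $J\to\aM_{A}$ is the suspension of $G$, and the second shows
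that it is $2q$-connected.  By the Hurewicz theorem $G$ is
$(2q-1)$-connected.
\end{proof}

\section{A Reduction of Theorem~\ref{thmmain}}

In this section we reduce Theorem~\ref{thmmain} to two lemmas that start
the doubling.  We first record the restriction on the homotopy type.

\begin{prop}\label{propfinite}
Suppose that the set of homotopy classes $[X,Y]$ is finite for every $X$
of dimension at most $n$, as it is when $Y$ is $n$-flexible.  Then
$\pi_{1}(Y),\dotsc,\pi_{n}(Y)$ are finite, and all homotopy groups of $Y$
are finitely generated.
\end{prop}

\begin{proof}
Let $g_{1},\dotsc,g_{r}$ generate $\pi_{1}(Y)$.  The tuples
$(g_{1},\dotsc,g_{r},h)$ are pairwise non-conjugate as $h$ varies, so they
give distinct classes of maps from a wedge of circles.  Hence
$\pi_{1}(Y)$ is finite.  For $k\leq n$ it has finitely many orbits on
$\pi_{k}(Y)$, so this group is finite too.  The last statement is Serre's
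theorem \cite{Serre} applied to the universal cover.
\end{proof}

\begin{lem}\label{lemone}
If $Y$ is $n$-flexible, then $\PP_{n}(s,1)$ holds for some $s$.
\end{lem}

\begin{lem}\label{lemtwo}
If $\pi_{1}(Y)$ is finite and $\PP_{n}(s,1)$ and $\PP_{n-1}(s,3)$ hold,
then $\PP_{n}(s',2)$ holds for some $s'$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
A $1$-connected map is a bijection on components, so the estimate implies
flexibility.  For the converse, by Proposition~\ref{propgamma} it suffices
to find $c_{n}$ such that $\PP_{n}(j,2^{j-c_{n}})$ holds for all
$j\geq c_{n}$.  We use induction on $n$, starting from $c_{0}=0$; an
$n$-flexible complex is also $(n-1)$-flexible.  By \eqref{eqPS}, each
$\PP_{n}(j,q)$ persists as $j$ increases.  So Lemmas~\ref{lemone}
and~\ref{lemtwo} give an $s\geq c_{n-1}+3$ for which $\PP_{n}(s,2)$ holds.
For $i\geq 0$ we have $\PP_{n-1}(s+i,2^{i+3})$, so
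Lemma~\ref{lemdouble} gives $\SL_{n}(s+i,2^{i+1})$ by induction on $i$.
By \eqref{eqPS} we may take $c_{n}=s$.
\end{proof}

The next two sections prove the two lemmas.

\section{The Proof of Lemma~\ref{lemone}}\label{secone}

Throughout this section $Y$ is $n$-flexible, $j$ is as in
Definition~\ref{defflex}, and $p=j+2$.  We begin with a uniform filling
lemma that uses only Proposition~\ref{propfinite}; compare \cite{FW}.

\begin{lem}\label{lemfill}
There is an $\ell>p$ such that the following hold for every pair $(Z,C)$
with $\dim Z\leq n$ and every simplicial map $f\colon\Sd^{p}C\to Y$.
\begin{enumerate}
\item Every component of $\Map(Z;f)$ meets $\Lin(\Sd^{\ell}Z;f)$.
\item Every path in $\Map(Z;f)$ whose endpoints are simplicial on
$\Sd^{p}Z$ is homotopic rel endpoints to a path in
$\Lin(\Sd^{\ell}Z;f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Order the vertices of $Z$, so that its simplices are identified with
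standard simplices compatibly with faces.  For $k\leq n$, choose finite
sets $\aK_{k}\subset\Map(\Delta^{k})$ inductively.  Include all maps that
are simplicial on $\Sd^{p}\Delta^{k}$.  For each map on
$\partial\Delta^{k}$ with faces in $\aK_{k-1}$, include one extension from
each homotopy class rel boundary; there are finitely many because
$\pi_{k}(Y)$ is finite.  By homotopy extension, every component of
$\Map(Z;f)$ contains a map whose restriction to each $k$-simplex lies in
$\aK_{k}$.

In the same way, for $k<n$ choose finite sets $\aH_{k}$ of homotopies
$\Delta^{k}\times[0,1]\to Y$ between maps simplicial on
$\Sd^{p}\Delta^{k}$.  Include the stationary homotopies, and one
representative of each class rel boundary whose sides lie in $\aH_{k-1}$.
A path as in (ii) can be deformed so that it lies in $\aH_{k}$ over each
$k$-simplex, $k<n$.  Over an $n$-simplex there are then finitely many
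possible maps on $\partial(\Delta^{n}\times[0,1])$; fix one extension of
each that extends.  The given path differs from the one assembled from
these extensions by a loop rel boundary in each $n$-simplex outside $C$,
based at the initial map.  Such loops form a group isomorphic to
$\pi_{n+1}(Y)$.  Fix finitely many generating loops for each of the
finitely many possible base points.  The path is then homotopic to a
concatenation of generating loops, their inverses, and the assembled
path.

The restrictions to simplices of all the maps we have produced lie in
compact subsets of the spaces $\Map(\Delta^{k})$ that do not depend on
$Z$.  Compact sets are equicontinuous, so Lemma~\ref{lemlinearize}
applies on $\Sd^{\ell}Z$ for some $\ell$ independent of $Z$.
\end{proof}

Fix this $\ell$.  Applying flexibility to a universal example gives a
local procedure for simplifying maps.

\begin{lem}\label{lemnatural}
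There is a $T$ with the following property.  For every $Z$ of dimension
at most $n$ with ordered vertices, and every simplicial map
$f\colon\Sd^{\ell}Z\to Y$, there is a sequence $f=f_{0},\dotsc,f_{T}$ in
$\Lin(\Sd^{\ell}Z)$ such that consecutive terms are contiguous and $f_{T}$
is simplicial on $\Sd^{p}Z$.  For each simplex $\sigma$ of $Z$, the
restriction $f_{t}|_{\sigma}$ depends only on $f|_{\sigma}$.
\end{lem}

\begin{proof}
Let $U$ be the finite $\Delta$-complex whose $k$-simplices, for
$k\leq n$, are the simplicial maps $\Sd^{\ell}\Delta^{k}\to Y$, with faces
given by restriction.  Then $\Sd^{2}U$ is a simplicial complex, and there
is a tautological simplicial map $u\colon\Sd^{\ell}U\to Y$.  Flexibility
applied to $\Sd^{2}U$ shows that $u$ is homotopic to a simplicial map
$u'\colon\Sd^{p}U\to Y$.  Flexibility applied to $\Sd^{\ell-j}U$, together
with Proposition~\ref{propgamma}, shows that $u$ and $u'$ lie in the same
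component of $\Lin(\Sd^{\ell}U)$.  Join them by a sequence of contiguous
maps, and pull it back along the map $Z\to U$ that classifies $f$.
\end{proof}

Let $1\leq k\leq n$ and $Z=\Sd^{i}\Delta^{k}$, and let $b$ be the
barycenter of $\Delta^{k}$.  Let $\delta\colon Z\to\bR$ be the linear
extension of the edge-path distance from $b$.  Take $i$ so large that
$\delta\geq 2T+4$ on the boundary, for every $k\leq n$.  For integers $m$
we have subcomplexes
\[
B_{m}=\{\delta\leq m\},\qquad E_{m}=\{\delta\geq m\},\qquad
S_{m}=B_{m}\cap E_{m},
\]
with $Z=B_{m}\cup E_{m}$.  We use the same names for their $\ell$-fold
subdivisions, and ``linear'' refers to these subdivisions.  Let
$X=\Sd^{\ell}Z$, let $A$ be its boundary, and fix $\lambda\in\Lin(A)$.  We
shall prove that $\Lin(X;\lambda)\to\Map(X;\lambda)$ is $1$-connected,
which gives $\PP_{n}(i+\ell,1)$.

\begin{cons}\label{conscut}
Let $1\leq m\leq T+3$, and let $f$ be a linear map extending $\lambda$,
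defined on $X$ or on $E_{1}$.  First move its value at each vertex of
$B_{m+T}$ straight to the first vertex of its support, for a fixed order
on the vertices of $Y$.  The resulting map is simplicial on the part of
$B_{m+T}$ in its domain; let $f_{0},\dotsc,f_{T}$ be the sequence given
there by Lemma~\ref{lemnatural}.  Put
\[
\tau(v)=\min\bigl(T,\max(0,\lceil m+T-\delta(v)\rceil)\bigr),
\]
and give each vertex $v$ of $B_{m+T}$ in the domain the successive values
$f_{\min(\tau(v),t)}(v)$, $t=0,\dotsc,T$.  On a simplex, $\tau$ takes at
most two values, and they are consecutive.  So the resulting maps are
linear and consecutive ones are contiguous.  We obtain a path of linear
maps from $f$ to a map $f^{(m)}$, with three properties.  It is stationary
on $E_{m+T+1}$, hence on $A$.  Its restriction to a simplex of $Z$ depends
only on the restriction of $f$.  Finally, on the part of $B_{m}$ in its
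domain, $f^{(m)}$ is simplicial on the $p$-fold subdivision.
\end{cons}

Write $\phi\approx_{m}\psi$ if $\phi$ and $\psi$ are homotopic rel
$E_{m}$, and put $m_{0}=T+2$.

\begin{lem}\label{lemlocal}
\begin{enumerate}
\item If $f,g\in\Lin(X;\lambda)$ and $f\approx_{m}g$ with
$1\leq m\leq m_{0}+1$, then $f$ and $g$ lie in the same component of
$\Lin(X;\lambda)$.
\item For every $\phi\in\aM_{E_{1}}$ there is an $f\in\Lin(X;\lambda)$ with
$f\approx_{m_{0}}\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the paths from $f$ to $f^{(m)}$ and from $g$ to $g^{(m)}$ agree
on $E_{m}$.  Since restriction to $E_{m}$ is a fibration,
$f^{(m)}\approx_{m}g^{(m)}$.  Apply Lemma~\ref{lemfill}(ii) to
$(B_{m},S_{m})$.  For (ii), apply Construction~\ref{conscut} with $m=1$ to
$\phi|_{E_{1}}$ and extend the homotopy continuously over $B_{1}$.  Then
apply Lemma~\ref{lemfill}(i) to $(B_{1},S_{1})$.
\end{proof}

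By Lemma~\ref{lemstrong}, $A$ is a strong retract of $E_{1}$, so
$\aM_{E_{1}}\to\Map(X;\lambda)$ is a weak equivalence.
Lemma~\ref{lemlocal}(ii) therefore gives surjectivity on components.

For injectivity, define $\kappa\colon\aM_{E_{1}}\to\pi_{0}\Lin(X;\lambda)$
by sending $\phi$ to the component of any linear $f\approx_{m_{0}}\phi$.
This is well defined by Lemma~\ref{lemlocal}, and it sends a linear map
to its own component.  It suffices to show that $\kappa$ is constant on
path components.  Since $\aM_{E_{1}}\to\Lin(E_{1};\lambda)$ is a
fibration, we need only consider paths $\phi_{t}$ whose restriction to
$E_{1}$ changes the value at no more than one vertex $v$.  Choose linear
maps $g_{0}\approx_{m_{0}}\phi_{0}$ and $g_{1}\approx_{m_{0}}\phi_{1}$.  If
no vertex moves or $\delta(v)\leq m_{0}$, the path is stationary on
$E_{m_{0}+1}$.  Then $g_{0}\approx_{m_{0}+1}g_{1}$ and
Lemma~\ref{lemlocal}(i) applies.  If $\delta(v)>m_{0}$, the path is
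stationary on $S_{m_{0}}$.  Gluing $\phi_{t}$ on $E_{m_{0}}$ to $g_{0}$ on
$B_{m_{0}}$ then gives a path of linear maps from $g_{0}$ to a map
$g\approx_{m_{0}}\phi_{1}$.  In both cases
$\kappa(\phi_{0})=\kappa(\phi_{1})$.

It remains to prove surjectivity on $\pi_{1}$, and we may use a base
point of the form $f^{(1)}$.  The fibration
$\Map(X;\lambda)\to\Map(E_{1};\lambda)$ has contractible base, so every
loop is homotopic to one that is stationary on $E_{1}$.
Lemma~\ref{lemfill}(ii), applied to $(B_{1},S_{1})$, deforms this loop
into $\Lin(X;\lambda)$.  This proves Lemma~\ref{lemone}.

\section{The Proof of Lemma~\ref{lemtwo}}\label{sectwo}

We show that the obstructions to $2$-exactness are generated by finitely
many kinds of disk, each supported in one simplex, and that each of these
disappears when its simplex has a long enough collar.  In this section
``linear'' always refers to the $s$-fold subdivision of the complex
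named, and we omit $\Sd^{s}$ from the notation.  Write $\Delta=\Delta^{n}$.

Let $\mu$ be the barycenter of a cell of $\Lin(\partial\Delta)$.  The
inclusion of the finite complex $\Lin(\Delta;\mu)$ in $\Map(\Delta;\mu)$ is
$1$-connected.  The latter space is empty or equivalent to $\Omega^{n}Y$,
so its $\pi_{1}$ and $\pi_{2}$ are finitely generated abelian groups.  We
can therefore choose finitely many maps
\[
d\colon(D^{2},S^{1})\to(\Map(\Delta;\mu),\Lin(\Delta;\mu))
\]
such that attaching the corresponding $2$-cells to $\Lin(\Delta;\mu)$
makes the inclusion $2$-connected.  We call these maps \emph{defects}.
There are finitely many in all.

Let $F'$ be the space of pairs $(\alpha,\gamma)$, where
$\alpha\in\Map(\Delta)$ and $\gamma$ is a path in $\Map(\partial\Delta)$
from $\alpha|_{\partial\Delta}$ to $\mu$.  It contains $\Map(\Delta;\mu)$
as the pairs with $\gamma$ constant.  Let $F\subset F'$ be the subspace
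where $\alpha$ and all $\gamma(t)$ are linear.  Let $F_{T}\subset F$ be
the subspace where $\gamma$ sends each interval $[a/T,(a+1)/T]$ into a
closed cell of $\Lin(\partial\Delta)$.

\begin{lem}\label{lemcollar}
There is a $T$ such that every defect is homotopic in $F'$, rel $S^{1}$,
to a map into $F_{T}$.
\end{lem}

\begin{proof}
A vertex is a strong retract of $\Delta$, so
$\Lin(\Delta)\to\Map(\Delta)$ is a weak equivalence.  The map
$\Lin(\partial\Delta)\to\Map(\partial\Delta)$ is $3$-connected by
hypothesis.  Since $F$ and $F'$ are the homotopy fibers of the two
restriction maps, $F\to F'$ is $2$-connected.  So each defect can be
deformed rel $S^{1}$ into $F$.  Now apply Lemma~\ref{lemlinearize} to the
resulting paths $\gamma$, rel their endpoints.  Here the domain is
$[0,1]$ cut into $T$ equal parts, with $T$ large, and the target is a
triangulation of the polyhedral complex $\Lin(\partial\Delta)$.  This
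moves the disk into $F_{T}$.  Its boundary stays in $F_{T}$ throughout,
because constant paths are linear, so we may add the trace of the
boundary to the disk.
\end{proof}

Let $Z=\Sd^{i}\Delta$, with boundary $A$ and central vertex $b$, and take
$i$ so large that the edge-path distance in $Z$ from $b$ to $A$ exceeds
$T+1$.  Fix $\lambda\in\Lin(A)$.  We shall prove that
$\Lin(Z;\lambda)\to\Map(Z;\lambda)$ is $2$-connected.  Together with
$\PP_{n-1}(s,3)$, this gives $\PP_{n}(s+i,2)$.  Identify each $n$-simplex
$\sigma$ containing $b$ with $\Delta$, and let $Z_{\sigma}$ be the
complement of its interior.

\begin{lem}\label{lemkill}
Let $d$ be a defect on such a simplex $\sigma$, with boundary value
$\mu$, and let $f\in\Lin(Z_{\sigma};\lambda\cup\mu)$.  The disk $d\cup f$
in $\Map(Z;\lambda)$ is homotopic rel $S^{1}$ to a disk in
$\Lin(Z;\lambda)$.
\end{lem}

\begin{proof}
Let $r\colon Z_{\sigma}\to\partial\sigma$ be the $s$-fold subdivision of
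the retraction in Lemma~\ref{lemlast}.  Let $\delta$ be the linear
extension of the edge-path distance in $Z$ from $\sigma$, and put
$N=Z_{\sigma}\cap\{\delta\leq T\}$.  This subcomplex is disjoint from $A$.

We first arrange that $f=\mu r$ on $N$.  Radial projection shows that
$\partial\sigma$ is a deformation retract of $Z_{\sigma}$, so $r$ is
homotopic to the identity rel $\partial\sigma$.  By homotopy extension,
$f$ is homotopic rel $A\cup\partial\sigma$ to a map equal to $\mu r$ on
$N$.  This map can be taken linear, because $(Z_{\sigma},A\cup N)$ is
$1$-exact.  It then lies in the component of $f$ in
$\Lin(Z_{\sigma};\lambda\cup\mu)$, because
$(Z_{\sigma},A\cup\partial\sigma)$ is $1$-exact.  Moving $f$ within its
component does not affect the assertion.

Now define $\Theta\colon F'\to\Map(Z;\lambda)$ by
\[
\Theta(\alpha,\gamma)(x)=
\begin{cases}
\alpha(x)&x\in\sigma,\\
\gamma(\delta(x)/T)(r(x))&x\in N,\\
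f(x)&\delta(x)\geq T.
\end{cases}
\]
Then $\Theta d=d\cup f$.  If $(\alpha,\gamma)\in F_{T}$, then
$\Theta(\alpha,\gamma)$ sends each simplex of $\Sd^{s}Z$ into a simplex of
$Y$.  Indeed, on a simplex in $N$ the values of $\delta/T$ lie in one
interval $[a/T,(a+1)/T]$, and $r$ is simplicial.  So the straight-line
homotopy to the linear map with the same values at the vertices stays in
$Y$.  This homotopy is rel $A$, and it is stationary when $\gamma$ is
constant.  Lemma~\ref{lemcollar} completes the proof.
\end{proof}

Let $Z^{\circ}$ be $Z$ with the interiors of all $n$-simplices containing
$b$ removed.  It is obtained by attaching simplices of dimension less
than $n$ to the full subcomplex on the vertices other than $b$.  By
Lemmas~\ref{lemstrong} and~\ref{lemformal} and $\PP_{n-1}(s,3)$, the map
$\aM_{Z^{\circ}}\to\aM_{A}$ is $3$-connected.

Over the barycenter $\mu$ of a cell $e$ of $\Lin(Z^{\circ};\lambda)$, the
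inclusion $\aM_{Z}\to\aM_{Z^{\circ}}$ is the product of the $1$-connected
maps $\Lin(\sigma;\mu)\to\Map(\sigma;\mu)$, over the $n$-simplices $\sigma$
containing $b$.  For every such $\mu$ and $\sigma$, every defect $d$ on
$\sigma$ with boundary value $\mu|_{\partial\sigma}$, and one point in
each component of the product of the other factors $\Lin(\sigma';\mu)$,
attach the corresponding disk $d\cup f$ to $\aM_{Z}$.  Call the result
$\aM^{+}$.  It maps to $\aM_{Z^{\circ}}$ over $\Lin(Z^{\circ};\lambda)$.

The second relative homotopy group of a product of pairs is the product
of the groups of the factors.  So $\aM^{+}\to\aM_{Z^{\circ}}$ is
$2$-connected on the fiber over each barycenter.  By
Lemma~\ref{lemfiber} it is $2$-connected over each $O_{e}$, since the
further $2$-cells lying over other points of $O_{e}$ do not destroy
$2$-connectivity.  By gluing, $\aM^{+}\to\aM_{A}$ is $2$-connected.

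By Lemma~\ref{lemkill}, this map is homotopic rel $\aM_{Z}$ to a
retraction $\aM^{+}\to\aM_{Z}$ followed by the inclusion.  Hence
$\aM_{Z}\to\aM_{A}$ is injective on $\pi_{1}$ and surjective on $\pi_{2}$.
It is $1$-connected by hypothesis, so it is $2$-connected.  This proves
Lemma~\ref{lemtwo}, and with it Theorem~\ref{thmmain}.

\section{Flexible Models}\label{secmodel}

This section proves Theorem~\ref{thmmodel}.  Necessity is
Proposition~\ref{propfinite}, so assume that $\pi_{1}(Y),\dotsc,\pi_{n}(Y)$
are finite.  We build a complex that is flexible in low dimensions and
then attach the missing cells without losing flexibility.

Put $D=\max(\dim Y,n+2)$.  Let $\aX$ be the class of complexes of
dimension at most $n$ that are subcomplexes of some $\Sd^{2}Z$ with
$\dim Z\leq D$.  Call a continuous map $g\colon W\to Y$ from a finite
simplicial complex \emph{faithful} if, for every $X\in\aX$, it induces a
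bijection from contiguity classes of simplicial maps $X\to W$ to $[X,Y]$.

\begin{lem}\label{lemcore}
There is a faithful map $g\colon W\to Y$ with $\dim W\leq n+1$.
\end{lem}

\begin{lem}\label{lemattach}
Let $g\colon W\to Y$ be faithful, and let $\theta\colon S^{k-1}\to W$ be a
map with $n+1\leq k\leq D$ and $g\theta$ null-homotopic.  There is a
finite simplicial complex $W'\supset W$, homotopy equivalent rel $W$ to
$W\cup_{\theta}e^{k}$, such that every extension of $g$ to $W'$ is
faithful.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thmmodel}]
Take $g$ from Lemma~\ref{lemcore}.  By simplicial approximation,
$[X,W]\to[X,Y]$ is a bijection for every $X$ of dimension at most $n$.
Taking $X$ to be a point, a wedge of circles, or a sphere shows that $W$
is connected and that $g$ is an isomorphism on $\pi_{i}$ for $i\leq n$.
Make $g$ cellular.  Its mapping cylinder is then an $n$-connected finite
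CW pair relative to $W$, of dimension at most $D$.  Whitehead's trading
lemma \cite[(7.3)]{Cohen} replaces the relative $i$-cells by $(i+2)$-cells,
successively for $i=0,\dotsc,n$, without changing the homotopy type rel
$W$.  So $g$ extends to a homotopy equivalence after attaching finitely
many cells of dimensions between $n+1$ and $D$.  Attaching them by
Lemma~\ref{lemattach} gives a faithful homotopy equivalence $Y'\to Y$.
Then $Y'$ is $n$-flexible, with $j=2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemattach}]
We may assume that $\theta$ is simplicial on $S=\Sd^{m}\partial\Delta^{k}$,
with $m\geq 2$.  The skeleton $S^{(n)}$ belongs to $\aX$, so there is a
sequence $\theta_{0},\dotsc,\theta_{T}\colon S^{(n)}\to W$ of contiguous
maps, $T\geq 1$, from $\theta$ to the constant map at a vertex $y$.  Let
$K$ be the complex whose simplices are the subsets of the sets
$\tau\times\{t-1,t\}$, for $\tau$ in $S$ and $1\leq t\leq T$.  Let $Q$ be
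the subcomplex consisting of $S\times\{0\}$ and the simplices lying over
$S^{(n)}$.  Both $K$ and $Q$ have $S\times\{0\}$ as a strong retract, and
$Q$ contains the $n$-skeleton of $K$.  The formula $c(v,t)=\theta_{t}(v)$
defines a simplicial map $c\colon Q\to W$.

Form $W_{0}$ by adding to $W$ the simplices $\omega\cup c(\omega)$, for
$\omega$ in $Q$, and their faces.  The retraction $W_{0}\to W$ given by
$c$ is contiguous to the identity.  Put $W_{1}=W_{0}\cup K$.  Since
$W_{0}\cap K=Q$, the inclusion $W\to W_{1}$ is a homotopy equivalence.
Moreover $W_{1}$ and $W_{0}$ have the same $n$-skeleton.

There is a contractible complex $R$ with
$S^{(n-1)}\subset R\subset S^{(n)}$.  Indeed, $S$ is the boundary of a
polytope and hence shellable \cite[\S8.2]{Ziegler}, so $S^{(n)}$ is
shellable.  Deleting the facets that a shelling attaches along their
whole boundary leaves a contractible complex \cite[\S\S2,~4]{BjW}.  Define
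\[
L=(S\times\{T\})\cup\bigl(y*(R\times\{T\})\bigr)\subset W_{1},\qquad
W'=W_{1}\cup(a*L),
\]
where $a$ is a new vertex.  The inclusion $S\times\{T\}\to L$ is a homotopy
equivalence, and $S\times\{T\}\to W_{1}$ is homotopic to $\theta$.  So $W'$
has the required homotopy type.

Let $f\colon X\to W'$ be simplicial, with $\dim X\leq n$.  A simplex of $L$
with at most $n$ vertices spans a simplex of $L$ together with $y$.  So
replacing the value $a$ by $y$ gives a map contiguous to $f$.  This map
lands in the $n$-skeleton of $W_{1}$, hence in $W_{0}$, and is therefore
contiguous to a map into $W$.  Thus every contiguity class of maps
$X\to W'$ comes from $W$, and faithfulness follows.
\end{proof}

For Lemma~\ref{lemcore} we need a complex with an extension property.

\begin{lem}\label{lemample}
For every $r$ there is a map $g\colon W\to Y$, with $W$ finite and
$\dim W\leq n+1$, that has the following property.  Let $U$ be a set of at
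most $2r$ vertices, let $C\subset W$ be a subcomplex of dimension at most
$n$ with vertices in $U$, and let $\nu$ extend $g|_{C}$ to the cone on
$C$.  Then there is a vertex $w\notin U$ such that $w*C\subset W$, and $g$
and $\nu$ are homotopic rel $C$ on $C\cup(w*C^{(n-1)})$.
\end{lem}

\begin{proof}
For each null-homotopic map $\partial\Delta^{k}\to Y$, $1\leq k\leq n$,
fix representatives of the $|\pi_{k}(Y)|$ classes of extensions rel
boundary.  For $k=n+1$ fix one extension.  Take a large ordered vertex
set $V$ and send it to a base point.  For $k=1,\dotsc,n+1$ in turn,
include a $k$-simplex in $W$ when its boundary has been included and $g$
is null-homotopic there.  Extend $g$ over it by one of the fixed
extensions, chosen uniformly and independently.

Fix $U$, condition on the choices for subsets of $U$, and fix $C$ and
$\nu$.  For $w\notin U$, reveal the simplices $w*\tau$, $\tau\in C$, in
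order of dimension.  Suppose that $\nu$ has been deformed rel $C$ to agree
with $g$ on those revealed so far.  Then $g$ is null-homotopic on the
boundary of the next, so that simplex is included.  If its dimension $k$
is at most $n$, then with conditional probability $1/|\pi_{k}(Y)|$ the
deformation can be continued over it.  So $w$ succeeds with probability
at least some $\eta>0$ independent of $V$, and different $w$ succeed
independently.  For given $U$, the number of pairs consisting of $C$ and
the relevant homotopy class of $\nu$ is bounded independently of $V$.  The
probability of any failure is therefore
$O(|V|^{2r}(1-\eta)^{|V|-2r})$, which tends to zero.
\end{proof}

\begin{lem}\label{lemgreedy}
Let $g\colon W\to Y$ be as in Lemma~\ref{lemample}.  Let $A$ be a full
subcomplex of a complex $X$ of dimension at most $n+1$, and let
$f\colon A\to W$ be simplicial.  Order the vertices of $X$ with those of
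$A$ first.  For $v\notin A$, let $L_{v}$ be the link of $v$ in the full
subcomplex on $v$ and its predecessors.  Assume, for every $v\notin A$,
that
\begin{enumerate}
\item $L_{v}$ has at most $r$ vertices, and $f$ is injective on those in
$A$;
\item at most $r$ predecessors of $v$ lie together with $v$ in some
$L_{w}$.
\end{enumerate}
If $\phi\colon X\to Y$ extends $gf$, then $f$ extends to a simplicial map
$\bar f\colon X\to W$ with $g\bar f$ homotopic to $\phi$ on the
$n$-skeleton.
\end{lem}

\begin{proof}
We define $\bar f$ one vertex at a time, giving each $v$ a value different
from those of the predecessors in (ii).  We also deform $\phi$ so that it
equals $g\bar f$ on the $n$-skeleton of the part already treated.  When we
reach $v$, the map $\bar f$ is injective on $L_{v}$, and so identifies it
with a subcomplex $C$ of $W$ of dimension at most $n$.  Apply
Lemma~\ref{lemample} with $\nu=\phi|_{v*L_{v}}$ and with $U$ consisting of
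the vertices of $C$ and the forbidden values.  Put $\bar f(v)=w$ and extend
the homotopy supplied by that lemma over $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemcore}]
Let $X\subset\Sd^{2}Z$ belong to $\aX$.  A vertex $x$ of $X$ is a simplex
of $\Sd Z$, that is, a chain in $Z$; call its largest element the carrier
of $x$.  Order the possible pairs (dimension of the carrier, dimension of
$x$) lexicographically and number them $2,\dotsc,m$, where
$m=(D+1)^{2}+1$.  Call the number of $x$ its \emph{class}.  Let $N$ be the
number of vertices of $\Sd^{2}\Delta^{D}$.  We use two observations.
\begin{enumerate}
\item[(a)] Adjacent vertices of $X$ have different classes, and the one of
smaller class is a face of the other.
\item[(b)] If $x$ and $x'$ are faces of a common simplex of $\Sd Z$, their
carriers are nested.  So if the class of $x'$ is at most that of $x$,
then $x'$ is one of at most $N$ vertices lying in the carrier of $x$.
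\end{enumerate}
Take $g\colon W\to Y$ from Lemma~\ref{lemample} with $r=4^{m}N$.  If we
order the vertices by class, then (a) and (b) verify the hypotheses of
Lemma~\ref{lemgreedy} with $A$ empty.  So every class in $[X,Y]$ comes
from a simplicial map to $W$.

Now let $f_{0},f_{1}\colon X\to W$ be simplicial, with
$gf_{0}\simeq gf_{1}$.  We shall change $f_{0}$ into $f_{1}$ on a schedule
in which a vertex $x$ of class $c$ moves at the odd multiples of $4^{-c}$
in $[0,1]$.  These times cut $[0,1]$ into closed intervals, the
\emph{intervals of $x$}.  Let $\hat X$ have as vertices the pairs $(x,I)$,
with $I$ an interval of $x$.  A set of such pairs is a simplex if the
first coordinates span a simplex of $X$ and the intervals have a common
point.  Adjacent vertices of $X$ never move at the same time, so
$\dim\hat X\leq n+1$.  Call $(x,I)$ \emph{initial} if $0\in I$,
\emph{final} if $1\in I$, and \emph{interior} otherwise.  A simplicial map
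$\hat X\to W$ given by $f_{0}$ on initial vertices and $f_{1}$ on final
vertices yields a sequence of contiguous maps from $f_{0}$ to $f_{1}$.

Let $A$ be the disjoint union of two copies of $W$, and let
$f\colon A\to W$ be the identity on each.  Identify each initial vertex
$(x,I)$ with $f_{0}(x)$ in the first copy, and each final vertex with
$f_{1}(x)$ in the second.  Let $\bar X$ be the simplicial complex formed
by $A$ and the images of the simplices of $\hat X$.  Then $A$ is full in
$\bar X$, and it suffices to extend $f$ simplicially over $\bar X$.

The time $1/2$ cuts $\bar X$ into two subcomplexes that meet in a copy of
$X$ disjoint from $A$.  They retract simplicially onto the two copies of
$W$ by $(x,I)\mapsto f_{0}(x)$ and $(x,I)\mapsto f_{1}(x)$.  Since
$gf_{0}\simeq gf_{1}$, homotopy extension gives a continuous extension of
$gf$ over $\bar X$.  Order the interior vertices by class.  It remains to
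check the two hypotheses of Lemma~\ref{lemgreedy}.

Let $v=(x,I)$ be interior, of class $c$.  The interval $I$ has length
$2\cdot4^{-c}\leq 1/8$ and lies in $[4^{-c},1-4^{-c}]$.  So it misses the
initial and final intervals of all larger classes, and it cannot meet
both an initial and a final interval.  By (a), every vertex of $L_{v}$
comes from a pair $(x',I')$ with $x'$ a face of $x$, possibly $x$ itself.
Also $L_{v}$ meets only one copy of $W$.  This proves (i).

For (ii), suppose that $v$ and a predecessor coming from $(x',I')$ both
lie in $L_{w}$, where $w=(x'',I'')$.  We may take $I'$ to meet $I''$.  By
the previous paragraph, $x$ and $x'$ are faces of $x''$.  Let $c'$ be the
class of $x'$.  If $c'>c$, then $(x',I')$ is initial or final, and the gap
between $I'$ and $I$ is at least $3\cdot4^{-c'}$.  But $I''$ has length at
most $2\cdot4^{-c'}$ and meets both, a contradiction.  Hence $c'\leq c$,
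and (b) leaves at most $4^{m}N$ possibilities.
\end{proof}

\section{Examples and the Rate of Convergence}\label{secex}

In this section we show that the rate and the hypotheses of
Theorem~\ref{thmmain} cannot be improved.

\begin{proof}[Proof of Theorem~\ref{thmsharp}]
Let $d=\dim Y$.  The universal cover $\tilde Y$ is a finite complex.  It
is not contractible, since otherwise $1=|\pi_{1}(Y)|\,\chi(Y)$ would give
$Y=\tilde Y$.  Choose a field of coefficients for which its reduced
homology is non-zero, and let $e$ be the top such degree, so that
$2\leq e\leq d$.  We use an argument of Serre~\cite{Serre}.  If
$H_{i}(\Omega\tilde Y)\neq 0$ and the next $e-1$ groups vanish, then
$E^{2}_{e,i}\neq0$ survives in the spectral sequence of the path
fibration, which is impossible.  So the homology of $\Omega Y$ does not
vanish in $d$ consecutive degrees.  On the other hand, the complex of
based linear maps on $\Sd^{j}\partial\Delta^{2}$ has dimension at most
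$(3\cdot 2^{j}-1)d$.  By Proposition~\ref{propgamma}, the comparison map
cannot be surjective on homology in all degrees up to $3\cdot2^{j}d$.
\end{proof}

\begin{example}\label{exsphere}
Suppose that every set of at most $n+2$ vertices of $Y$ is a simplex.  If
$\dim X\leq n$, then every map of vertex sets is simplicial, and two maps
that differ at one vertex are contiguous.  There is thus one contiguity
class, and by simplicial approximation one homotopy class.  So $Y$ is
$n$-flexible.  In particular, for $m>n$ the complex
$\CMap(\Sd^{j}X,\partial\Delta^{m+1})$ computes the homotopy and homology
groups of $\Map(X,S^{m})$ in degrees less than $2^{j-c}$.
\end{example}

\begin{example}\label{exfrozen}
Triangulate a cylinder with vertex set $\bZ/6\times\{-1,0,1\}$ by the
triangles
\[
\{(a,t),(a+1,t),(a,t+1)\},\qquad\{(a+1,t),(a,t+1),(a+1,t+1)\},
\]
for $t=-1,0$.  Cone off one end to obtain a disk $H$.  No vertex spans
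triangles with two consecutive edges of the middle circle.  So a
simplicial loop that runs around this circle without pausing or reversing
is contiguous to no other loop.  Such a null-homotopic loop exists on
every barycentric subdivision of a hexagon, and hence $Y\vee H$ is never
$1$-flexible.  Every homotopy type therefore has inflexible models.

Now join two copies of $H$ at a vertex of their middle circles.  The
result is contractible, but the positive words in the two circles give
$2^{k}$ isolated based loops of length $6k$.  So the growth rate of the
number of contiguity classes, studied experimentally in \cite[\S9]{BM},
depends on the triangulation and not only on the homotopy type.
\end{example}

\begin{example}\label{exmesh}
Let $Y=\partial\Delta^{4}$, which is $2$-flexible, and let
$\Delta=\Delta^{2}$.  We construct successive subdivisions $X_{i}$ of
$\Delta$, with mesh tending to zero, for which the connectivity of
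$\Gamma$ stays bounded.

Let $P\subset\Map(\Delta)$ be the space of maps that are linear on the
unsubdivided boundary.  The inclusion is the pullback of
$\Lin(\partial\Delta)\to\Map(\partial\Delta)\simeq S^{3}\times\Omega S^{3}$
along a surjective fibration.  It is not a weak equivalence, because
$\Lin(\partial\Delta)$ is a finite complex.  Since the constant maps form
a simply connected deformation retract of $\Map(\Delta)$, some family
$\alpha\colon S^{k}\to P$ is not homotopic in $P$ to a family of constant
maps.  By Lemma~\ref{lemlinearize} we may assume that its members are
linear on some $\Sd^{m}\Delta$.

Let $B$ be the subdivision of $\Delta$ consisting of a smaller concentric
copy of $\Sd^{m}\Delta$ and three trapezoids, each triangulated by coning
from one of its outer corners.  Expanding the inner triangle onto
$\Delta$ and fixing the outer vertices defines a map $\pi\colon B\to\Delta$
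that is affine on simplices and homotopic to the identity rel boundary.
It sends each trapezoid into a side.  So $\alpha\pi$ is a family in
$\Lin(B)\subset P$, and it is not homotopic there to a family of constant
maps.

Applying Lemma~\ref{lemlast} to the inner triangle gives a simplicial map
$B\to\Delta$, the identity on the boundary, with exactly one triangle
mapping onto $\Delta$.  Starting from $X_{0}=\Delta$, suppose that $X_{i}$
has a simplicial map to $\Delta$ with exactly one such triangle.  By
Lemma~\ref{lemlast}, so does $\Sd X_{i}$.  Replace that triangle by $B$ to
obtain $X_{i+1}$.  Then $X_{i+1}$ again has such a map, and it retracts
simplicially onto $B$.  Pull $\alpha\pi$ back along the retraction.  If
$\Lin(X_{i+1})\to\Map(\Delta)$ were $(k+1)$-connected, this family would be
homotopic in $\Lin(X_{i+1})$ to a family of constant maps.  Restricting to
$B$ gives a contradiction.
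\end{example}

\section{Conclusions}

For barycentric subdivisions of domains of bounded dimension, uniform
convergence of contiguity complexes at finite stages is decided by their
components.  When the components are correct at one stage, the range in
which the complexes model the mapping space grows like $2^{j}$, and for a
non-contractible target it can grow no faster.  In that range the
persistent subdivision homology of \cite[\S10]{BM} has stopped changing,
and a single finite complex gives the answer.  Finiteness of the low
homotopy groups is the only obstruction to finding a model of the target
with this behavior.  When one of these groups is infinite, a finite
complex cannot reach all components for every domain.  It remains open
whether a suitable model can still give convergence on each fixed
component.

\end{document}
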